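\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\esper}{\mathbb{E}}
\newcommand{\proba}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ST}{\mathrm{ST}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Precise deviations from monotonicity]{Mod-$\phi$ convergence:\\ precise deviations from the monotonicity of tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
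In this paper, we give a short proof of the precise deviation estimates of F\'eray, M\'eliot and Nikeghbali for mod-$\phi$ convergent sequences. We obtain the complete expansion for a lattice reference law, the equivalent at scale $t_n$ for a non-lattice one, and the extended central limit theorem. The last two come from one argument: averages of the exponentially weighted tail are computed by dominated convergence, and since the tail is monotone, two such averages enclose it. No Berry--Esseen estimate, Edgeworth expansion or local limit theorem is needed for this, and the hypothesis of absolute continuity disappears. We also prove the bound of the same authors on cumulants in dependency graphs, by an induction which contracts one edge.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Mod-\texorpdfstring{$\phi$}{phi} convergence}
Many random variables from combinatorics, number theory and random matrix theory have the Laplace transform of a L\'evy process at a large time, up to a convergent factor. F\'eray, M\'eliot and Nikeghbali \cite{FMN} showed that this information determines their tail probabilities up to a factor $1+o(1)$. We keep their setting and notation, and we quote their results with the numbering of the arXiv version.

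\begin{definition}\label{def:modphi}
Fix $-\infty\le c<0<d\le+\infty$. Consider real random variables $X_n$ and a non-constant infinitely divisible law $\phi$, whose Laplace transforms converge on $\mathcal S_{(c,d)}=\{c<\Re z<d\}$. Write $\int_\R\E^{zy}\,\phi(dy)=\E^{\eta(z)}$, with $\eta$ analytic and $\eta(0)=0$. The sequence $(X_n)_{n\in\N}$ \emph{converges mod-$\phi$}, with parameters $t_n\to+\infty$ and limiting function $\psi$, if
\[
\psi_n(z):=\E^{-t_n\eta(z)}\,\esper[\E^{zX_n}]\longrightarrow\psi(z)
\]
locally uniformly on $\mathcal S_{(c,d)}$, and if $\psi$ has no zero in $(c,d)$. The convergence has \emph{speed} $O(t_n^{-v})$ if $\psi_n-\psi=O(t_n^{-v})$ uniformly on each compact subset of the strip.
\end{definition}

Such a sequence is fixed until the end of Section \ref{sec:nonlattice}. The law $\phi$ is \emph{non-lattice} if it is carried by no set $a+\lambda\Z$ with $\lambda>0$. By the \emph{lattice case}, we mean that $\phi$ and the laws of the $X_n$ are carried by $\Z$, and that $\phi$ is carried by no set $a+\lambda\Z$ with $\lambda>1$.

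\subsection{Results}
Let $F$ be the Legendre--Fenchel transform of $\eta$, and let $x=\eta'(h)$ with $0<h<d$. The main result of \cite{FMN} is the estimate
\[
\proba[X_n\ge t_nx]\sim\frac{\E^{-t_nF(x)}\,\psi(h)}{\sqrt{2\pi t_n\eta''(h)}}\times
\begin{cases}
(1-\E^{-h})^{-1}&\text{in the lattice case, if }t_nx\in\Z,\\
h^{-1}&\text{if $\phi$ is non-lattice,}
\end{cases}
\]
together with its refinements. We prove all of its parts.
\begin{itemize}
\item In the lattice case, Theorem \ref{thm:lattice} expands $\proba[X_n=t_nx]$ and $\proba[X_n\ge t_nx]$ to any order allowed by the speed of convergence. This is \cite[Theorem 3.4]{FMN}, here with a closed formula for the coefficients.\smallskip
\item Theorem \ref{thm:main} contains the non-lattice estimate \cite[Theorem 4.3]{FMN}. It also lets $h$ depend on $n$ and tend to $0$.\smallskip
\item The extended central limit theorem \cite[Theorems 3.9 and 4.8]{FMN} follows from it; see Theorem \ref{thm:clt}. It holds for every $\phi$, whereas \cite{FMN} assumes $\phi$ lattice or absolutely continuous.
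\end{itemize}
The proofs use Fourier inversion, Taylor's formula and dominated convergence. L\'evy's continuity theorem is used once, for the ordinary central limit theorem.

The simplification comes from working with the tail itself. The usual route is to tilt the law of $X_n$, to prove a limit theorem for the tilted law that is accurate on intervals much shorter than its standard deviation, and to integrate this theorem against an exponential. In \cite{FMN}, the middle step is a two-term Berry--Esseen expansion (Proposition 4.1), which rests on a smoothing inequality. The scales $o(t_n)$ are then treated by another Laplace analysis, with two lemmas on the Fourier transform of $\phi$ (Lemmas 3.11 and 4.9). Here all these steps are replaced by the limit \eqref{eq:average} and the elementary inequality \eqref{eq:sandwich}. The lattice expansion remains an application of Laplace's method, which we reduce to one use of Taylor's formula.

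\begin{remark}[Earlier proofs]
The route through tilting goes back to Cram\'er \cite{Cra38} and to Bahadur and Rao \cite{BR60}. Apart from \cite{FMN}, the closest work is that of Chaganty and Sethuraman \cite{CS93}, who treat general sequences by first proving a local limit theorem for the tilted variables. The idea of covering large and moderate deviations together, with a tilting parameter that depends on $n$, is already there. See also Hwang \cite{Hwa96} for the scales $o(t_n)$. The later treatments \cite[Section 1.3]{MN22} and \cite[Corollary 11.10]{CMNN26} compare the tilted distribution function with a Gaussian one. These approaches yield local limit theorems or rates of convergence, which our argument for Theorem \ref{thm:main} does not. Our contribution is the proof, rather than the statements.
\end{remark}

\begin{remark}[Origin of the tools]
Combining monotonicity with kernels whose Fourier transform has compact support is the principle of the Wiener--Ikehara theorem \cite[Chapter III]{Kor04}. It has been applied to the tail of a single variable by Nakagawa \cite{Nak06}, by means of the extremal functions of Graham and Vaaler \cite{GV81}, and to sharp deviations of hyperbolic flows by Petkov and Stoyanov \cite{PS20}. Such kernels are also standard for local limit theorems \cite[Chapter 10]{Bre68}. We multiply the kernel by a quadratic polynomial in order to prescribe its sign, a device known from Ingham-type inequalities \cite{KL05}. This spares us both the extremal functions and the preliminary uniform bound of the usual Tauberian proof.
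\end{remark}

\subsection{Dependency graphs}
The applications of \cite{FMN} to sums of dependent variables rely on a second result, a bound on cumulants \cite[Theorems 9.7, 9.8 and 9.11]{FMN}. Section \ref{sec:depgraph}, which can be read on its own, gives a short proof of it with the same constant.

\subsection{Comments on the hypotheses}
Infinite divisibility is used only through the existence of $\eta$. In \cite{FMN}, lattice laws are defined by their Gaussian part $\sigma^2$ and their L\'evy measure $\Pi$. This agrees with our convention: for $u\neq0$, the law $\phi$ is carried by a translate of $\frac{2\pi}{u}\Z$ if and only if
\[
-\Re\eta(\I u)=\frac{\sigma^2u^2}{2}+\int_\R(1-\cos uy)\,\Pi(dy)
\]
vanishes, that is, if and only if $\sigma^2=0$ and $\Pi$ is carried by $\frac{2\pi}{u}\Z$. We state the results for upper tails; lower tails are obtained by considering $-X_n$.

\section{Preliminaries}

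\subsection{The rate function}
For $h\in(c,d)$, the number $\eta''(h)$ is the variance of the non-constant law $\phi_h(dy)=\E^{hy-\eta(h)}\phi(dy)$, so it is positive. Hence $h\mapsto x=\eta'(h)$ is a smooth increasing bijection from $(c,d)$ onto an open interval, on which
\[
F(x)=hx-\eta(h)\qquad;\qquad F'(x)=h\qquad;\qquad F''(x)=\frac1{\eta''(h)}.
\]
In particular, $F$ and $F'$ vanish at $\eta'(0)$. Note also that $\psi(0)=1$, and that $\psi>0$ on $(c,d)$.

\subsection{The Laplace transform on a vertical line}
All that we need to know about $\phi$ is carried by the smooth function
\[
q(h,u)=\int_0^1(1-s)\,\eta''(h+\I su)\,ds,\qquad (h,u)\in(c,d)\times\R.
\]

\begin{lemma}\label{lem:q}
If $x=\eta'(h)$, then
\begin{equation}\label{eq:vertical}
\esper\big[\E^{(h+\I u)(X_n-t_nx)}\big]=\E^{-t_nF(x)}\,\psi_n(h+\I u)\,\E^{-t_nu^2q(h,u)}.
\end{equation}
One always has $q(h,0)=\eta''(h)/2>0$. Moreover, $\Re q(h,u)>0$ for all $u$ if $\phi$ is non-lattice, and for $|u|<2\pi$ in the lattice case.
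\end{lemma}

\begin{proof}
Taylor's formula reads $\eta(h+\I u)=\eta(h)+\I ux-u^2q(h,u)$, which gives \eqref{eq:vertical}. It also gives
\[
\E^{-u^2\Re q(h,u)}=\left|\int_\R\E^{\I uy}\,\phi_h(dy)\right|.
\]
For $u\ne0$, the right-hand side is smaller than $1$ unless $\E^{\I uy}$ is almost surely constant under $\phi_h$, hence under $\phi$. In that case $\phi$ is carried by a translate of $\frac{2\pi}{|u|}\Z$, which the hypotheses exclude.
\end{proof}

\section{Fluctuations for a lattice reference law}\label{sec:lattice}

For $f$ analytic near $h$, set
\begin{equation}\label{eq:Dk}
\mathcal D_k(f)=\frac{\sqrt{\eta''(h)}}{2^k\,k!}\;
\frac{\partial^{2k}}{\partial u^{2k}}\left(\frac{f(h+\I u)}{(2q(h,u))^{k+1/2}}\right)\bigg|_{u=0}.
\end{equation}
Then $\mathcal D_0(f)=f(h)$. Since $\partial_u^jq(h,0)=\frac{\I^j\eta^{(j+2)}(h)}{(j+1)(j+2)}$, each $\mathcal D_k(f)$ is a polynomial in $1/\eta''(h)$ and in the derivatives of $f$ and $\eta$ at $h$.

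\begin{theorem}\label{thm:lattice}
In the lattice case, suppose that the convergence has speed $O(t_n^{-v})$ for an integer $v\ge1$. Let $x=\eta'(h)$ with $h\in(c,d)$ and $t_nx\in\Z$.
\begin{enumerate}
\item With $a_k=\mathcal D_k(\psi)$,
\[
\proba[X_n=t_nx]=\frac{\E^{-t_nF(x)}}{\sqrt{2\pi t_n\eta''(h)}}
\left(\psi(h)+\sum_{k=1}^{v-1}\frac{a_k}{t_n^k}+O(t_n^{-v})\right).
\]
\item If $h>0$, then with $b_k=(1-\E^{-h})\,\mathcal D_k\big(\frac{\psi(z)}{1-\E^{-z}}\big)$,
\[
\proba[X_n\ge t_nx]=\frac{\E^{-t_nF(x)}}{\sqrt{2\pi t_n\eta''(h)}}\,\frac1{1-\E^{-h}}
\left(\psi(h)+\sum_{k=1}^{v-1}\frac{b_k}{t_n^k}+O(t_n^{-v})\right).
\]
\end{enumerate}
The remainders are uniform for $h$ in a compact subset of $(c,d)$, respectively of $(0,d)$. Without a hypothesis on the speed, both brackets are $\psi(h)+o(1)$.
\end{theorem}

\begin{proof}
The variable $Z=X_n-t_nx$ takes integer values, so with $z=h+\I u$,
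\[
\proba[Z=j]=\frac1{2\pi}\int_{-\pi}^{\pi}\E^{-jz}\,\esper[\E^{zZ}]\,du.
\]
For (1), take $j=0$ and set $R(z)=1$. For (2), sum the geometric series over $j\ge0$ and set $R(z)=(1-\E^{-z})^{-1}$. Put $\eps=t_n^{-1/2}$ and $u=\eps w$. By \eqref{eq:vertical}, the probability to be estimated is $\frac{\eps}{2\pi}\,\E^{-t_nF(x)}\,I_n$, where
\[
I_n=\int_{|w|\le\pi/\eps}(R\psi_n)(h+\I\eps w)\,\E^{-w^2q(h,\eps w)}\,dw.
\]
By Lemma \ref{lem:q} and compactness, $\Re q(h,u)\ge\gamma>0$ for $|u|\le\pi$; this constant and the next ones are locally uniform in $h$. Replacing $\psi_n$ by $\psi$ therefore changes $I_n$ by $O(t_n^{-v})$, or by $o(1)$ if no speed is assumed.

The integrand is now $\Phi(\eps w,w)$, where $\Phi(u,w)=(R\psi)(h+\I u)\,\E^{-w^2q(h,u)}$. This function is even in $w$, and $|\partial_u^j\Phi(u,w)|\le C_j(1+w^2)^j\,\E^{-\gamma w^2}$ for $|u|\le\pi$. Taylor's formula in the first variable gives, for $|w|\le\pi/\eps$,
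\[
\Phi(\eps w,w)=\sum_{j=0}^{2v-1}\frac{(\eps w)^j}{j!}\,\partial_u^j\Phi(0,w)
+O\big(\eps^{2v}(1+w^2)^{3v}\,\E^{-\gamma w^2}\big).
\]
The remainder contributes $O(t_n^{-v})$ to $I_n$. The other terms can be integrated over $\R$ at an exponentially small cost, and those with $j$ odd then vanish. For $j=2k$, we take $\partial_u^{2k}$ out of the integral and use the Gaussian moment
\[
\int_\R\frac{w^{2k}}{(2k)!}\,\E^{-qw^2}\,dw=\frac{\sqrt{2\pi}}{2^k\,k!\,(2q)^{k+1/2}}\qquad(\Re q>0).
\]
The result is $I_n=\sqrt{2\pi/\eta''(h)}\,\sum_{k<v}\mathcal D_k(R\psi)\,t_n^{-k}+O(t_n^{-v})$, as claimed.
\end{proof}

\begin{remark}
Equation \eqref{eq:Dk} is the classical formula of Perron for the coefficients in Laplace's method \cite{Per17}. With all functions evaluated at $h$, it gives
\[
a_1=-\frac{\psi''}{2\eta''}+\frac{\psi\,\eta^{(4)}+4\psi'\eta^{(3)}}{8(\eta'')^2}-\frac{5\psi\,(\eta^{(3)})^2}{24(\eta'')^3}.
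\]
The middle denominator is printed with $24$ instead of $8$ in \cite[Remark 3.7]{FMN}. When $X_n$ is a Poisson variable of mean $t_n$, our value is $a_1=-\frac1{12x}$, in agreement with Stirling's formula.
\end{remark}

\section{Fluctuations for a general reference law}\label{sec:nonlattice}

\subsection{A monotone function between two averages}
Call \emph{test function} a real function of the form
\[
\theta(y)=\int_\R m(s)\,\E^{\I sy}\,ds,\qquad m\text{ smooth with compact support}.
\]
Such a function decreases rapidly, and $\int_\R\theta=2\pi\,m(0)$. Test functions are stable under translations, dilations, products, and multiplication by real polynomials. By squaring a non-zero one and rescaling, we get test functions which are probability densities with an arbitrarily small second moment.

\begin{lemma}\label{lem:sandwich}
Let $g_n:\R\to[0,+\infty)$ be integrable functions such that $\E^{-y}g_n(y)$ is non-increasing in $y$, and let $L\ge0$. If $\int_\R\theta g_n\to L\int_\R\theta$ for every test function $\theta$, then $g_n(0)\to L$.
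\end{lemma}

\begin{proof}
Fix $\delta\in(0,1)$, and a test function $K\ge0$ with $\int K=1$ and $\int y^2K(y)\,dy\le\delta^3$. The test function $K_-(y)=(1-y^2/\delta^2)\,K(y)$ satisfies
\[
K_-\le K\,\mathbf 1_{[-\delta,\delta]}\le K\qquad\text{and}\qquad\int_\R K_-\ge1-\delta.
\]
In particular, $p=\int_{-\delta}^{\delta}K$ lies in $[1-\delta,1]$. For $|y|\le\delta$, monotonicity gives
\[
\E^{-2\delta}g_n(y+\delta)\le g_n(0)\le\E^{2\delta}g_n(y-\delta).
\]
We integrate this against $K\,\mathbf 1_{[-\delta,\delta]}$. Since $g_n\ge0$, we obtain
\begin{equation}\label{eq:sandwich}
\E^{-2\delta}\int_\R K_-(y)\,g_n(y+\delta)\,dy\;\le\;p\,g_n(0)\;\le\;\E^{2\delta}\int_\R K(y)\,g_n(y-\delta)\,dy.
\end{equation}
The two integrals tend to $L\int K_-$ and to $L$. So the lower and upper limits of $g_n(0)$ lie between $\E^{-2\delta}(1-\delta)L$ and $\E^{2\delta}L/(1-\delta)$. It remains to let $\delta$ go to $0$.
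\end{proof}

\subsection{Deviations up to the scale \texorpdfstring{$O(t_n)$}{O(tn)}}

\begin{theorem}\label{thm:main}
Let $h_n\to h\in[0,d)$ with $h_n\sqrt{t_n}\to+\infty$, and set $x_n=\eta'(h_n)$. Suppose that $\phi$ is non-lattice, or that $h=0$. Then
\[
\proba[X_n\ge t_nx_n]=\frac{\E^{-t_nF(x_n)}}{h_n\sqrt{2\pi t_n\eta''(h)}}\,\psi(h)\,(1+o(1)).
\]
\end{theorem}

\noindent A constant sequence $h_n=h\in(0,d)$ gives \cite[Theorem 4.3]{FMN}.

\begin{proof}
Set $\beta_n=h_n\sqrt{t_n}$, $U_n=h_n(X_n-t_nx_n)$ and
\[
g_n(y)=\beta_n\,\E^{t_nF(x_n)}\,\E^{y}\,\proba[U_n\ge y].
\]
We have to show that $g_n(0)$ tends to $L=\psi(h)/\sqrt{2\pi\eta''(h)}$. By Fubini's theorem, $\int_\R\E^{zy}\,\proba[U_n\ge y]\,dy=\esper[\E^{zU_n}]/z$ when $\Re z=1$. Thus $g_n$ is integrable, and by \eqref{eq:vertical},
\[
\int_\R\E^{\I sy}g_n(y)\,dy=\beta_n\,\frac{\psi_n(h_n+\I h_ns)}{1+\I s}\,\E^{-\beta_n^2s^2q(h_n,h_ns)}.
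\]
Let $\theta$ be a test function, with $m$ supported in $[-M,M]$. We integrate the last identity against $m(s)\,ds$, and we put $s=w/\beta_n$ and $u_n=w/\sqrt{t_n}$:
\[
\int_\R\theta g_n=\int_\R\frac{m(w/\beta_n)}{1+\I w/\beta_n}\,\psi_n(h_n+\I u_n)\,\E^{-w^2q(h_n,u_n)}\,dw.
\]
The integrand vanishes unless $|u_n|\le Mh_n$. So the relevant points $(h_n,u_n)$ stay in a compact subset of $(c,d)\times\R$, and if $h=0$ they tend uniformly to $(0,0)$. Under either hypothesis, Lemma \ref{lem:q} shows that $\Re q(h_n,u_n)\ge\gamma>0$ at these points for $n$ large. The integrand is then $O(\E^{-\gamma w^2})$ uniformly in $n$, and by dominated convergence,
\begin{equation}\label{eq:average}
\int_\R\theta g_n\longrightarrow m(0)\,\psi(h)\int_\R\E^{-\eta''(h)w^2/2}\,dw=L\int_\R\theta.
\end{equation}
Lemma \ref{lem:sandwich} concludes the proof.
\end{proof}

\subsection{The scales \texorpdfstring{$o(t_n)$}{o(tn)} and the normality zone}

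\begin{theorem}\label{thm:clt}
Let $\phi$ be any reference law as in Definition \ref{def:modphi}. Given real numbers $y_n$, set $x_n=\eta'(0)+y_n\sqrt{\eta''(0)/t_n}$.
\begin{enumerate}
\item If $y_n=o(t_n^{1/6})$, then $\proba[X_n\ge t_nx_n]=\proba[\mathcal N_\R(0,1)\ge y_n]\,(1+o(1))$.\smallskip
\item If $y_n\to+\infty$ and $y_n=o(t_n^{1/2})$, then with $\eta'(h_n)=x_n$,
\[
\proba[X_n\ge t_nx_n]=\frac{\E^{-t_nF(x_n)}}{h_n\sqrt{2\pi t_n\eta''(h_n)}}\,(1+o(1))
=\frac{\E^{-t_nF(x_n)}}{y_n\sqrt{2\pi}}\,(1+o(1)).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
In (2), we have $x_n\to\eta'(0)$, so $h_n=F'(x_n)\sim y_n/\sqrt{t_n\eta''(0)}$. The claim is therefore the case $h=0$ of Theorem \ref{thm:main}.

For (1), we may pass to a subsequence and assume that $y_n$ has a limit in $[-\infty,+\infty]$. If this limit is $+\infty$, we apply (2), together with
\[
t_nF(x_n)=\frac{y_n^2}{2}+O\!\left(\frac{y_n^3}{\sqrt{t_n}}\right)=\frac{y_n^2}2+o(1)
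\quad;\quad
\proba[\mathcal N_\R(0,1)\ge y_n]\sim\frac{\E^{-y_n^2/2}}{y_n\sqrt{2\pi}}.
\]
Otherwise, take $h=0$ and $u=\xi/\sqrt{t_n\eta''(0)}$ in \eqref{eq:vertical}. The characteristic function of $(X_n-t_n\eta'(0))/\sqrt{t_n\eta''(0)}$ tends to $\E^{-\xi^2/2}$, so the two probabilities in (1) have the same positive limit.
\end{proof}

\begin{remark}
When $h_n\to0$, the proof of Theorem \ref{thm:main} evaluates $\psi_n$ and $\eta$ only at distance $O(h_n)$ from the origin. This explains why the arithmetic nature and the regularity of $\phi$ play no role in Theorem \ref{thm:clt}. For the same reason, that theorem only needs the convergence $\psi_n\to\psi$ on a disk centered at $0$.
\end{remark}

\section{Dependency graphs and bounds on cumulants}\label{sec:depgraph}

\subsection{Statement of the bound}
Graphs are finite and without loops, but they may have multiple edges. A graph $G$ on a set $V$ is a \emph{dependency graph} for real random variables $(Y_\alpha)_{\alpha\in V}$ if any two disjoint subsets of $V$ joined by no edge index independent subfamilies. The \emph{joint cumulant} of bounded variables is the symmetric multilinear form
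\[
\kappa(Y_1,\dots,Y_r)=\partial_1\cdots\partial_r\Lambda(0),\qquad
\Lambda(s)=\log\esper\big[\E^{s_1Y_1+\dots+s_rY_r}\big],
\]
and $\kappa^{(r)}(S)=\kappa(S,\dots,S)$.

\begin{theorem}\label{thm:cumulants}
Let $G$ be a dependency graph for $(Y_\alpha)_{\alpha\in V}$, where $|Y_\alpha|\le A$ for all $\alpha$. Given $V_1,\dots,V_r\subset V$, set $S_i=\sum_{\alpha\in V_i}Y_\alpha$, and suppose that every vertex of $G$ has at most $D_i$ neighbors in $V_i$. Then
\[
|\kappa(S_1,\dots,S_r)|\le2^{r-1}\,r^{r-2}\,A^{r-1}\left(\sum_{\alpha\in V_1}\esper[|Y_\alpha|]\right)\prod_{i=2}^r(D_i+1).
\]
In particular, if $G$ has $N$ vertices and maximal degree $D$, then the sum $S$ of all the variables satisfies $|\kappa^{(r)}(S)|\le2^{r-1}\,r^{r-2}\,N\,(D+1)^{r-1}A^r$.
\end{theorem}

As in \cite{FMN}, this follows from an inequality involving the number $\ST_H$ of spanning trees of a graph $H$.

\begin{proposition}\label{prop:tree}
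If $H$ is a dependency graph for bounded variables $Y_1,\dots,Y_r$, then
\[
|\kappa(Y_1,\dots,Y_r)|\le2^{r-1}\,\ST_H\,B,\qquad\text{where }B=\esper[|Y_1|]\,\prod_{i=2}^r\|Y_i\|_\infty.
\]
\end{proposition}

\begin{remark}
The proof of this inequality in \cite{FMN} uses the M\"obius function of set partitions, deletion-contraction for an evaluation of the Tutte polynomial, and a bijection with bicolored trees. A related bound is derived in \cite{DWC26} from Penrose's tree-graph identity. We contract an edge in the cumulant itself. Identity \eqref{eq:product} below, which makes this possible, is the simplest case of the product formula of Leonov and Shiryaev \cite{LS59}.
\end{remark}

\subsection{Proof by contraction of an edge}

\begin{proof}[Proof of Proposition \ref{prop:tree}]
We use induction on $r$, the case $r=1$ being clear. Let $r\ge2$. If the vertex $1$ is isolated, then $\Lambda$ is the sum of a function of $s_1$ and a function of $s_2,\dots,s_r$, so the cumulant is zero. Otherwise, after relabelling $Y_2,\dots,Y_r$, there is an edge $e$ between $1$ and $2$. With $W=\sum_{i\ge3}s_iY_i$, we have at $s_1=s_2=0$
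\[
\partial_1\partial_2\Lambda+\partial_1\Lambda\,\partial_2\Lambda
=\frac{\esper[Y_1Y_2\,\E^{W}]}{\esper[\E^{W}]}
=\frac{\partial}{\partial s}\log\esper\big[\E^{sY_1Y_2+W}\big]\Big|_{s=0}.
\]
Applying $\partial_3\cdots\partial_r$ at the origin and writing $Y_I=(Y_i)_{i\in I}$, we get
\begin{equation}\label{eq:product}
\kappa(Y_1,\dots,Y_r)=\kappa(Y_1Y_2,Y_3,\dots,Y_r)-\sum_{I\sqcup J=\{3,\dots,r\}}\kappa(Y_1,Y_I)\,\kappa(Y_2,Y_J).
\end{equation}
Let $T_e\le\ST_H$ be the number of spanning trees of $H$ that contain $e$.
\begin{itemize}
\item Merge the vertices $1$ and $2$, deleting loops and keeping multiple edges. The new graph is a dependency graph for $(Y_1Y_2,Y_3,\dots,Y_r)$, and it has $T_e$ spanning trees. By induction, the first term on the right of \eqref{eq:product} has modulus at most $2^{r-2}\,T_e\,B$.\smallskip
\item The induced graphs $H[\{1\}\cup I]$ and $H[\{2\}\cup J]$ are dependency graphs for the corresponding subfamilies. By induction, the sum in \eqref{eq:product} has modulus at most
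\[
2^{r-2}\,B\sum_{I\sqcup J=\{3,\dots,r\}}\ST_{H[\{1\}\cup I]}\,\ST_{H[\{2\}\cup J]}=2^{r-2}\,T_e\,B.
\]
The equality holds because removing $e$ is a bijection from the spanning trees that contain $e$ to the pairs of trees counted on the left.
\end{itemize}
Adding the two bounds completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cumulants}]
This last count is the one of \cite{FMN}. By multilinearity, $\kappa(S_1,\dots,S_r)$ is the sum of the $\kappa(Y_{\alpha_1},\dots,Y_{\alpha_r})$ over $V_1\times\dots\times V_r$. For each list $(\alpha_1,\dots,\alpha_r)$, join $i\neq j$ by one edge when $\alpha_i$ and $\alpha_j$ are equal or adjacent in $G$. This defines a dependency graph $H$ for $(Y_{\alpha_1},\dots,Y_{\alpha_r})$. By Proposition \ref{prop:tree}, the list contributes at most $(2A)^{r-1}\,\esper[|Y_{\alpha_1}|]$ for each spanning tree of $H$.

Now fix $\alpha_1$ and a tree on $\{1,\dots,r\}$; by Cayley's formula, there are $r^{r-2}$ such trees. Root the tree at $1$, and choose each $\alpha_i$ after the value at its parent. If $H$ is to contain the tree, there are at most $D_i+1$ choices for $\alpha_i$. Summing over the trees and over $\alpha_1$ gives the result.
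\end{proof}

\begin{thebibliography}{CMNN26}

\bibitem[BR60]{BR60}
R.~R. Bahadur and R.~Ranga Rao.
On deviations of the sample mean.
\emph{Ann. Math. Statist.}, 31:1015--1027, 1960.

\bibitem[Bre68]{Bre68}
L.~Breiman.
\emph{Probability}. Addison-Wesley, 1968.

\bibitem[CMNN26]{CMNN26}
R.~Chhaibi, P.-L. M\'eliot, J.~Najnudel and A.~Nikeghbali.
Fisher--Hartwig asymptotics and critical moments for the circular beta ensemble.
arXiv:2611.02205, 2026.

\bibitem[Cra38]{Cra38}
H.~Cram\'er.
Sur un nouveau th\'eor\`eme-limite de la th\'eorie des probabilit\'es.
\emph{Actualit\'es Sci. Indust.}, 736:5--23, 1938.

\bibitem[CS93]{CS93}
N.~R. Chaganty and J.~Sethuraman.
Strong large deviation and local limit theorems.
\emph{Ann. Probab.}, 21(3):1671--1690, 1993.

\bibitem[DWC26]{DWC26}
A.~Dasgupta, N.~A. Warsi and P.~Chatterjee.
Cram\'er-Rao efficiency and concentration bounds for quantum U-statistics.
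arXiv:2609.08745, 2026.

\bibitem[FMN13]{FMN}
V.~F\'eray, P.-L. M\'eliot and A.~Nikeghbali.
Mod-$\phi$ convergence, I: Normality zones and precise deviations.
arXiv:1304.2934, 2013.

\bibitem[GV81]{GV81}
S.~W. Graham and J.~D. Vaaler.
A class of extremal functions for the Fourier transform.
\emph{Trans. Amer. Math. Soc.}, 265:283--302, 1981.

\bibitem[Hwa96]{Hwa96}
H.-K. Hwang.
Large deviations for combinatorial distributions. I. Central limit theorems.
\emph{Ann. Appl. Probab.}, 6(1):297--319, 1996.

\bibitem[KL05]{KL05}
V.~Komornik and P.~Loreti.
\emph{Fourier Series in Control Theory}. Springer, 2005.

\bibitem[Kor04]{Kor04}
J.~Korevaar.
\emph{Tauberian Theory: A Century of Developments}. Springer, 2004.

\bibitem[LS59]{LS59}
V.~P. Leonov and A.~N. Shiryaev.
On a method of calculation of semi-invariants.
\emph{Theory Probab. Appl.}, 4:319--329, 1959.

\bibitem[MN22]{MN22}
P.-L. M\'eliot and A.~Nikeghbali.
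On the precise deviations of the characteristic polynomial of a random matrix.
arXiv:2202.08336, 2022.

\bibitem[Nak06]{Nak06}
K.~Nakagawa.
Application of Tauberian theorem to the exponential decay of the tail probability of a random variable.
arXiv:math/0602569, 2006.

\bibitem[Per17]{Per17}
O.~Perron.
\"Uber die n\"aherungsweise Berechnung von Funktionen gro{\ss}er Zahlen.
\emph{Sitzungsber. Bayer. Akad. Wiss.}, pages 191--219, 1917.

\bibitem[PS20]{PS20}
V.~Petkov and L.~Stoyanov.
Sharp large deviations for hyperbolic flows.
arXiv:2002.11007, 2020.

\end{thebibliography}

\end{document}
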